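\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{\bf On an anisotropic version of Firey's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$\det(h_{ij}+\delta_{ij}h)=f\,h^{p-1}\qquad\textnormal{on }\Sn,\qquad p<1,$$
where $h$ is the support function of a convex body with the origin in its interior. No symmetry or centering of the body is assumed. We show that if the $(-n-p)$-homogeneous extension of $f$ is symmetric about a hyperplane and decreases away from it, then every solution is symmetric about that hyperplane. It follows that the uniqueness theorem of Brendle, Choi and Daskalopoulos, which concerns $f\equiv1$, holds in the whole range $-n<p<1$ for $f=\|\cdot\|^{-(n+p)}$, where $\|\cdot\|$ is any strictly convex unconditional norm. For $2\le q<\infty$, the unit ball of $\ell_q^n$ is determined by its $L_p$ surface area measure if $-n/(q-1)<p<1$, and the lower endpoint cannot be included. We also confirm the conjecture of Mei, Wang and Weng on solitons of the capillary Gauss curvature flow for contact angles with $0<\cos\theta\le n/(n+1)$. The proofs develop Saroglou's method of continuous Steiner symmetrization of the polar body.
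\end{abstract}

\section{Introduction}
This paper is about the uniqueness of solutions of the Monge-Amp\`ere type equation
\begin{equation}\label{eq-MA}
\det(h_{ij}+\delta_{ij}h)_{i,j=1}^{n-1}=f\,h^{p-1}\qquad\textnormal{on }\Sn,
\end{equation}
where $n\ge2$, $p<1$ and $f\ge0$ is a given function, not necessarily constant. The unknown is the support function $h=h_K$ of a convex body $K\subseteq\Rn$. Writing $S_K$ for the surface area measure of $K$ and $\Ha$ for the $(n-1)$-dimensional Hausdorff measure, the weak form of (\ref{eq-MA}) is
\begin{equation}\label{eq-Lp}
dS_K=f\,h_K^{p-1}\,d\Ha .
\end{equation}
By a \emph{solution} we always mean a convex body that contains the origin $o$ in its interior and satisfies the equation in question. We regard $f$ as a function on $\Rn\setminus\{o\}$, homogeneous of degree $-(n+p)$.

Equation (\ref{eq-Lp}) is the $L_p$ Minkowski problem of Lutwak \cite{Lutwak}. For $\alpha=1/(1-p)$, it also describes the bodies that shrink homothetically under the flow with speed $(f\mathcal K)^\alpha$, where $\mathcal K$ is the Gauss curvature (see Andrews \cite{Andrews}). Firey \cite{Firey} asked whether the ball is the only solution when $f\equiv1$ and $p=0$. The answer is contained in the following theorem.

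\begin{oldtheorem}[Brendle, Choi, Daskalopoulos \cite{BCD}]\label{thm-BCD}
If $f\equiv1$ on $\Sn$ and $-n<p<1$, then the unit ball is the only solution of (\ref{eq-Lp}).
\end{oldtheorem}

Ivaki and Milman \cite{IM} found another proof for $p=0$ and for $-n<p\le-1$. Saroglou gave a geometric proof, which also covers non-homogeneous equations. For differentiable data his result reads as follows.

\begin{oldtheorem}[Saroglou \cite{Sar22}]\label{thm-Sar}
Let $G:(0,\infty)\to(0,\infty)$ satisfy $rG'(r)+(n+1)G(r)>0$ for all $r>0$. Then every solution of $dS_K=G(h_K)\,d\Ha$ is a body of revolution. If $G$ is monotone, every solution is a ball.
\end{oldtheorem}

It is a long standing problem to decide for which non-constant $f$ uniqueness persists. Some condition is needed \cite{Yagisita,JLW,CLZ}, and for $p<0$ this is so even among origin-symmetric bodies \cite{Milman}. In the plane, Gage \cite{Gage} treated smooth even $f$ with $p=0$.

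The positive results known to us in higher dimensions are of two kinds. Those of the first kind require $f$ to be close to a constant \cite{CFL,BS,BCLS}. Those of the second kind compare two solutions which are \emph{assumed} to be symmetric or centered, and they rest on the logarithmic Brunn--Minkowski inequality. That inequality is known for unconditional bodies \cite{Sar15} and under reflection symmetry \cite{BK}. It was recently established for origin-symmetric bodies \cite{OpenAI} and for centered bodies \cite{LSX}. Results of this second kind do not exclude solutions that have fewer symmetries than the data. We exclude such solutions for a class of data that is not tied to any neighbourhood of the constants.

It is convenient to work with the more general equation
\begin{equation}\label{eq-main}
dS_K(v)=h_K(v)^{-(n+1)}\,\Psi\Big(\frac{v}{h_K(v)}\Big)\,d\Ha(v),
\end{equation}
where $\Psi:\Rn\setminus\{o\}\to[0,\infty]$ is a Borel function. Equation (\ref{eq-Lp}) is the case $\Psi=f$. For a unit vector $e$, let $\sigma_e$ be the reflection in $e^\perp$. We write $\Psi\in\mathcal M(e)$ if $\Psi\circ\sigma_e=\Psi$ and if, for almost every $y\in e^\perp$ and all $0\le s<s'$,
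$$\Psi(y+s'e)\le\Psi(y+se),\qquad\textnormal{with strict inequality whenever }0<\Psi(y+s'e)<\infty .$$
Our first result is an analogue of the theorem of Gidas, Ni and Nirenberg \cite{GNN}.

\begin{theorem}\label{thm-main}
Let $K$ be a solution of (\ref{eq-main}), where $\Psi\in\mathcal M(e)$. Then $h_K-h_K\circ\sigma_e$ does not change sign on the hemisphere $\{v\in\Sn:\langle v,e\rangle\ge0\}$. If $\Psi$ is homogeneous of degree $-(n+p)$ with $p\ne1$, then $\sigma_eK=K$.
\end{theorem}

If $f\equiv1$ on $\Sn$ and $p>-n$, then $f\in\mathcal M(e)$ for every $e$, so Theorem \ref{thm-main} contains Theorem \ref{thm-BCD}. For $f\equiv1$ and $p=-n$, every centered ellipsoid with the volume of the unit ball is a solution. Hence the strict monotonicity cannot simply be dropped.

Let $e_1,\dots,e_n$ be the standard basis. A set or a function is \emph{unconditional} if it is invariant under $\sigma_{e_1},\dots,\sigma_{e_n}$. We call $f$ \emph{multiplicatively log-concave} if $s\mapsto f(\exp s_1,\dots,\exp s_n)$ is a finite log-concave function on $\Rn$.

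\begin{theorem}\label{thm-unique}
Let $p<1$ and let $f\in\mathcal M(e_1)\cap\dots\cap\mathcal M(e_n)$.
\begin{enumerate}[a)]
\item If $p\ge0$, then (\ref{eq-Lp}) has at most one solution.
\item Suppose that $p<0$, that $f$ is multiplicatively log-concave and that $K$ is a solution of (\ref{eq-Lp}). Then the solutions are precisely the bodies $DK$, where $D$ is a positive diagonal matrix with
\begin{equation}\label{eq-D}
f=(\det D)^2\,f\circ D\qquad\textnormal{almost everywhere.}
\end{equation}
\end{enumerate}
\end{theorem}

This settles the anisotropic problem for two natural families of data. Each of them contains Theorem \ref{thm-BCD}, with its full range of exponents. We denote by $B_q^n$ the unit ball of $\ell_q^n$.

\begin{theorem}\label{thm-norms}
\begin{enumerate}[a)]
\item Let $\|\cdot\|$ be a strictly convex unconditional norm on $\Rn$ and let $-n<p<1$. Then (\ref{eq-Lp}) has at most one solution for $f=\|\cdot\|^{-(n+p)}$.
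\item Let $2\le q<\infty$ and let $K$ be a convex body with $o\in\inter K$ and
$$h_K^{1-p}\,dS_K=h_{B_q^n}^{1-p}\,dS_{B_q^n}.$$
If $-\frac n{q-1}<p<1$, then $K=B_q^n$. If $q>2$ and $p=-\frac n{q-1}$, then the bodies with this property are precisely the bodies $DB_q^n$, with $D$ positive diagonal and $\det D=1$.
\end{enumerate}
\end{theorem}

Our last result concerns the capillary form of Firey's problem. Let $0<\theta<\pi/2$. A \emph{convex capillary hypersurface} with contact angle $\theta$ is a compact $C^2$ hypersurface $\Sigma\subseteq\{x_n\ge0\}$ with the following properties. Its boundary lies in $\{x_n=0\}$, it bounds a convex body together with this hyperplane, and its Gauss map $\nu$ is a diffeomorphism onto the cap $\{v\in\Sn:v_n\ge\cos\theta\}$. The basic example is
$$C_\theta=\{x:|x+\cos\theta\,e_n|=1,\ x_n\ge0\}.$$
Mei, Wang and Weng \cite{MWW} introduced the capillary Gauss curvature flow. Its solitons satisfy
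\begin{equation}\label{eq-cap}
\mathcal K^\alpha=\frac{\langle x,\nu\rangle}{1-\cos\theta\,\langle\nu,e_n\rangle}\qquad\textnormal{on }\Sigma
\end{equation}
with $\alpha=1$, and they conjectured that $C_\theta$ is the only soliton.

\begin{theorem}\label{thm-cap}
Let $\alpha>0$ and $0<\cos\theta\le1-\frac1{(n+1)\alpha}$. Then $C_\theta$ is the only convex capillary hypersurface with contact angle $\theta$ that satisfies (\ref{eq-cap}).
\end{theorem}

For $\alpha=1$, this confirms the conjecture for $\arccos\frac n{n+1}\le\theta<\pi/2$, a range that exhausts all acute angles as $n\to\infty$. We do not settle it for smaller angles. Nor do we decide whether an arbitrary even $f$ can have non-symmetric solutions when $0\le p<1$.

The key idea comes from \cite{Sar22}. There the \emph{polar} body of a solution is moved by continuous Steiner symmetrization, and the derivative of the volume is estimated in two ways. The equation gives one sign, and a convexity theorem of Meyer and Reisner \cite{MR} gives the other. The second estimate requires the hyperplane to bisect the volume of $K$, or $K$ to be centered. Isotropic data leave enough freedom to choose a bisecting hyperplane. For anisotropic data the hyperplane is prescribed, and there is no a priori reason for it to bisect $K$.

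We remove this requirement. We split the chords of the polar body into those that move up and those that move down, and we follow their contributions to the derivative separately. The difference of the \emph{reciprocals} of these two contributions turns out to be monotone along the symmetrization (Section 3). Combining two nodal parts so as to meet one linear constraint is the device behind Courant's nodal domain theorem; Pacella and Weth \cite{PW} used spectral arguments of a related kind to prove symmetry for semilinear equations. In Section 4 we show that the equation forces the opposite strict inequality, unless all chords move in the same direction. Section 5 compares unconditional solutions and contains the proof of Theorem \ref{thm-unique}. Theorems \ref{thm-norms} and \ref{thm-cap} are proved in Section 6.

\section{Preliminaries}
We refer to Schneider \cite{Schneider} for the facts on convex bodies that are used without proof. Volume is denoted by $V$, the polar body of $K$ by $K^\circ$, and the orthogonal projection onto $e^\perp$ by $\cdot\,|e^\perp$. For a real number $r$, we set $r_\pm=\max\{\pm r,0\}$.

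The measure $S_K$ has its barycentre at $o$ and determines $K$ up to translation. We have $nV(K)=\int h_K\,dS_K$, and Minkowski's inequality states that
\begin{equation}\label{eq-Mink}
\frac1n\int_{\Sn}h_M\,dS_K\ge V(M)^{1/n}V(K)^{(n-1)/n}.
\end{equation}
Let $D$ be a positive diagonal matrix. If $S_K$ has a density $f_K$, extended to be homogeneous of degree $-(n+1)$, then
\begin{equation}\label{eq-linear}
h_{DK}=h_K\circ D,\qquad f_{DK}=(\det D)^2f_K\circ D .
\end{equation}
If $\zeta\ge0$ is homogeneous of degree $-n$, then
\begin{equation}\label{eq-change}
\int_{\Sn}\zeta(Dv)\,d\Ha(v)=(\det D)^{-1}\int_{\Sn}\zeta\,d\Ha .
\end{equation}

Fix a unit vector $e$ and write $\sigma=\sigma_e$. Let $L$ be a convex body with $o\in\inter L$ and put $\Omega=L|e^\perp$. There are bounded, concave, upper semicontinuous functions $w_0,w_1$ on $\Omega$ such that
\begin{equation}\label{eq-L}
L=\{y+se:\ y\in\Omega,\ -w_0(y)\le s\le w_1(y)\}.
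\end{equation}
Both are positive at $o$, and $w_0+w_1>0$ on $\inter\Omega$. Set
$$\phi=w_1-w_0,\qquad w_\tau=w_0+\tau\phi,\qquad 0\le\tau\le1 .$$
Thus $\phi(y)/2$ is the height of the midpoint of the chord over $y$. The \emph{continuous Steiner symmetrization} of $L$ is the family
$$L_\tau=\{y+se:\ y\in\Omega,\ -w_{1-\tau}(y)\le s\le w_\tau(y)\}.$$
It joins $L_0=\sigma L$ to $L_1=L$, and $L_{1/2}$ is the Steiner symmetral of $L$. For $x\in e^\perp$, put
\begin{equation}\label{eq-g}
g_\tau(x)=h_{L_\tau}(x+e)=\max_{y\in\Omega}\big(\langle x,y\rangle+w_\tau(y)\big).
\end{equation}
Then $g_\tau$ is convex, $g_\tau(x)\ge c(1+|x|)$ for some $c>0$, and
\begin{equation}\label{eq-inverse}
w_\tau(y)=\inf_{x\in e^\perp}\big(g_\tau(x)-\langle x,y\rangle\big),\qquad y\in\Omega .
\end{equation}
Where $g_\tau$ is differentiable, the maximum in (\ref{eq-g}) is attained at $y=\nabla g_\tau(x)$. Let $\mu_\tau$ be the finite measure on $\Omega$ given by
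\begin{equation}\label{eq-mu}
\int\chi\,d\mu_\tau=\int_{e^\perp}\chi(\nabla g_\tau(x))\,g_\tau(x)^{-n-1}\,dx .
\end{equation}
Measures of this type appear in Klartag's work on affine hemispheres \cite{Klartag}. The part of $(L_\tau)^\circ$ above $e^\perp$ has volume $\frac1n\int g_\tau^{-n}dx$, and formally the derivative of this volume in $\tau$ is $-\int\phi\,d\mu_\tau$. We split this derivative into its two parts
\begin{equation}\label{eq-ab}
a(\tau)=\int\phi_+\,d\mu_\tau,\qquad b(\tau)=\int\phi_-\,d\mu_\tau .
\end{equation}

Two classical theorems will be needed. The first is the analytic form of the convexity theorem from \cite{MR} mentioned above.

\begin{oldtheorem}[Borell \cite{Borell}; Brascamp, Lieb \cite{BL}]\label{thm-BBL}
Let $J$ be an interval and let $g:J\times\R^{n-1}\to(0,\infty)$ be convex, with $F(t)=\int_{\R^{n-1}}g(t,x)^{-n}dx<\infty$ for all $t\in J$. Then $1/F$ is convex on $J$.
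\end{oldtheorem}

\begin{oldtheorem}[Pr\'ekopa \cite{Prekopa}; equality by Dubuc \cite{Dubuc}]\label{thm-PL}
Let $\zeta$ be a log-concave function on $\Rn$ and let $A_0,A_1\subseteq\Rn$ be convex. Suppose that the integral of $\zeta$ over $(1-t)A_0+tA_1$ is positive and finite for $0\le t\le1$. Then its logarithm is a concave function of $t$. If this function is affine, then $\zeta1_{A_1}$ agrees almost everywhere with a multiple of a translate of $\zeta1_{A_0}$.
\end{oldtheorem}

\section{A monotone quantity along Steiner symmetrization}
The aim of this section is the following inequality. No equation is involved in it.

\begin{proposition}\label{prop-key}
Let $L$ be a convex body with $o\in\inter L$. Assume that $\mu_0(\bd\Omega)=\mu_1(\bd\Omega)=0$ and that $a(0)$, $a(1)$, $b(0)$, $b(1)$ are positive. Then
\begin{equation}\label{eq-key}
\frac1{a(1)}-\frac1{b(1)}\le\frac1{a(0)}-\frac1{b(0)} .
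\end{equation}
\end{proposition}

We first prove it for smooth functions defined on all of $e^\perp$. Call $w:e^\perp\to\R$ \emph{admissible} if $w$ is $C^\infty$, $w(o)>0$, and $\nabla^2w\le-\varepsilon I$ for some $\varepsilon>0$. For such $w$, set
$$g(x)=\max_{y\in e^\perp}\big(\langle x,y\rangle+w(y)\big)$$
and define a measure $\mu_w$ on $e^\perp$ as in (\ref{eq-mu}). The function $g$ is smooth, and $\nabla g$ is the inverse of the diffeomorphism $-\nabla w$ of $e^\perp$. Moreover $0<\nabla^2g\le\varepsilon^{-1}I$. Since $w$ is positive near $o$, we have $g(x)\ge c(1+|x|)$ for some $c>0$. In particular $g^{-n}$ is integrable, and $\mu_w$ is a finite measure with a positive density.

For bounded Lipschitz functions $\chi_1,\chi_2$ on $e^\perp$, define
$$Q_w(\chi_1,\chi_2)=\int_{e^\perp}\Big(\langle\nabla^2g\,\nabla\chi_1,\nabla\chi_2\rangle-(n+1)\frac{\chi_1\chi_2}{g}\Big)g^{-n-1}\,dx,$$
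where $\chi_i$ and $\nabla\chi_i$ are evaluated at $\nabla g(x)$. We abbreviate $Q_w(\chi,\chi)$ to $Q_w(\chi)$.

Let $\chi$ be smooth and suppose that $w+t\chi$ is admissible for $t$ in some interval. The corresponding function $g^t(x)$ is smooth in $(t,x)$, and the envelope formula gives
\begin{equation}\label{eq-envelope}
\partial_tg^t=\chi(\nabla g^t),\qquad\partial_t\nabla g^t=\nabla^2g^t\,(\nabla\chi)(\nabla g^t).
\end{equation}

The next lemma is a dimensional variance inequality of the kind studied in \cite{BobkovLedoux,Nguyen}. We include the short proof.

\begin{lemma}\label{lemma-variance}
Let $w$ be admissible and let $\chi$ be bounded and Lipschitz. If $\int\chi\,d\mu_w=0$, then $Q_w(\chi)\ge0$.
\end{lemma}
\begin{proof}
We show that every bounded Lipschitz function $\chi$ satisfies
\begin{equation}\label{eq-variance}
Q_w(\chi)\int_{e^\perp}g^{-n}dx\ge-2n\Big(\int\chi\,d\mu_w\Big)^2 .
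\end{equation}
Suppose first that $\chi$ is smooth, with bounded derivatives up to order two. Then $w+t\chi$ is admissible for small $|t|$, with constants $\varepsilon$ and $c$ independent of $t$. The function $g^t(x)$ is a maximum of affine functions of $(t,x)$, so it is jointly convex. By Theorem \ref{thm-BBL}, the reciprocal of $F(t)=\int(g^t)^{-n}dx$ is convex.

By (\ref{eq-envelope}), $\partial_tg^t$ and $\partial_t^2g^t=\langle\nabla^2g^t\,\nabla\chi,\nabla\chi\rangle$ are bounded. We may therefore differentiate under the integral sign, and we find
$$F'(0)=-n\int\chi\,d\mu_w,\qquad F''(0)=-nQ_w(\chi).$$
The inequality $F(0)F''(0)\le2F'(0)^2$, which expresses the convexity of $1/F$, is exactly (\ref{eq-variance}).

For general $\chi$, apply this to its mollifications. They converge boundedly to $\chi$, and their gradients converge boundedly almost everywhere to $\nabla\chi$. Since $\nabla g$ is a diffeomorphism and $\nabla^2g$ is bounded, (\ref{eq-variance}) passes to the limit.
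\end{proof}

\begin{lemma}\label{lemma-smooth}
Let $w_0,w_1$ be admissible. Suppose that $\phi=w_1-w_0$ is bounded, Lipschitz, and takes both signs. Put $w_\tau=w_0+\tau\phi$ and define $a(\tau)$, $b(\tau)$ by (\ref{eq-ab}), with $\mu_\tau=\mu_{w_\tau}$. Then $1/a-1/b$ is non-increasing on $[0,1]$.
\end{lemma}
\begin{proof}
The functions $w_\tau$ are admissible, with constants independent of $\tau$. Since $\mu_\tau$ has a positive density, $a$ and $b$ are positive.

Fix $x$ and let $\gamma(\tau)=\phi(\nabla g_\tau(x))$. By (\ref{eq-envelope}), $\partial_\tau g_\tau(x)=\gamma(\tau)$ and
$$\gamma'(\tau)=\langle\nabla^2g_\tau\,\nabla\phi,\nabla\phi\rangle,$$
and both quantities are bounded uniformly in $(\tau,x)$. The functions $\gamma_\pm$ are Lipschitz, with derivatives $\pm1_{\{\pm\gamma>0\}}\gamma'$ almost everywhere. Hence, for almost every $\tau$,
$$\partial_\tau\big(\gamma_\pm\,g_\tau^{-n-1}\big)=\pm\Big(1_{\{\pm\gamma>0\}}\,\gamma'-(n+1)\frac{\gamma_\pm^2}{g_\tau}\Big)g_\tau^{-n-1}.$$
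Recall that $\nabla\phi_\pm=\pm1_{\{\pm\phi>0\}}\nabla\phi$ almost everywhere. Integrating in $x$ and using Fubini's theorem, we see that $a$ and $b$ are Lipschitz and that
$$a'(\tau)=Q_{w_\tau}(\phi_+),\qquad b'(\tau)=-Q_{w_\tau}(\phi_-)$$
for almost every $\tau$.

The functions $\phi_+$ and $\phi_-$ live on disjoint sets, so $Q_{w_\tau}(\phi_+,\phi_-)=0$. The function
$$\chi_\tau=\frac{\phi_+}{a(\tau)}-\frac{\phi_-}{b(\tau)}$$
satisfies $\int\chi_\tau\,d\mu_\tau=0$. Lemma \ref{lemma-variance} now gives, for almost every $\tau$,
$$\Big(\frac1a-\frac1b\Big)'=-\frac{Q_{w_\tau}(\phi_+)}{a^2}-\frac{Q_{w_\tau}(\phi_-)}{b^2}=-Q_{w_\tau}(\chi_\tau)\le0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
For $i=0,1$ and $k\in\mathbb N$, define on $e^\perp$
$$u_{i,k}(y)=\max_{z\in\Omega}\big(w_i(z)-k|y-z|\big),\qquad w_{i,k}(y)=(u_{i,k}*\eta_k)(y)-\frac{|y|^2}k,$$
where $\eta_k$ is a smooth probability density supported in the centered ball of radius $k^{-2}$. The function $u_{i,k}$ is concave and $k$-Lipschitz, so $|u_{i,k}*\eta_k-u_{i,k}|\le1/k$. Moreover $u_{i,k}\ge w_i$ on $\Omega$, with equality on any given compact subset of $\inter\Omega$ once $k$ is large.

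It follows that $w_{0,k}$ and $w_{1,k}$ are admissible for large $k$. Their difference $\phi_k=w_{1,k}-w_{0,k}$ is Lipschitz and satisfies $|\phi_k|\le\sup_\Omega|\phi|$. Also $\phi_k\to\phi$ locally uniformly on $\inter\Omega$.

Let $g_{i,k}$ be the function associated with $w_{i,k}$. Restricting the maximum that defines it to $\Omega$, we get $g_{i,k}\ge g_i-C/k$, with $C$ depending only on $\Omega$. Hence $g_{i,k}\ge g_i/2$ for large $k$. For $|x|\le k$, $y\in e^\perp$ and $z\in\Omega$, we have
$$\langle x,y\rangle+w_i(z)-k|y-z|\le\langle x,z\rangle+w_i(z)\le g_i(x),$$
so $g_{i,k}(x)\le g_i(x)+1/k$. Thus $g_{i,k}\to g_i$ locally uniformly and, by convexity, $\nabla g_{i,k}\to\nabla g_i$ almost everywhere.

The assumption $\mu_i(\bd\Omega)=0$ means that $\nabla g_i(x)\in\inter\Omega$ for almost every $x$. Consequently $\phi_k(\nabla g_{i,k})\to\phi(\nabla g_i)$ almost everywhere. By dominated convergence,
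$$\int(\phi_k)_+\,d\mu_{w_{i,k}}\to a(i),\qquad\int(\phi_k)_-\,d\mu_{w_{i,k}}\to b(i),\qquad i=0,1 .$$
These limits are positive, so $\phi_k$ takes both signs for large $k$. We apply Lemma \ref{lemma-smooth} to $w_{0,k},w_{1,k}$ and let $k\to\infty$.
\end{proof}

\section{Mirror symmetry of solutions and proof of Theorem \ref{thm-main}}
In this section $K$ is a solution of (\ref{eq-main}) with $\Psi\circ\sigma=\Psi$, and the notation of Section 2 refers to $L=K^\circ$. We first express the equation in terms of the chords of $L$.

\begin{lemma}\label{lemma-density}
For $i=0,1$, the measure $\mu_i$ is absolutely continuous with respect to Lebesgue measure on $e^\perp$, and
$$d\mu_i(y)=\Psi(y+w_i(y)e)\,dy\qquad\textnormal{on }\Omega .$$
\end{lemma}
\begin{proof}
The body $\sigma K$ is also a solution, and its polar is $L_0$. So it suffices to treat $i=1$. Write $g=g_1$ and $h=h_K$, and let $\chi\ge0$ be a Borel function on $\Omega$.

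Since $h_L$ is the gauge function of $K$, the map $x\mapsto X=(x+e)/g(x)$ parametrizes the part of $\bd K$ above $e^\perp$. For almost every $X$, the outer unit normal $\nu$ of $K$ at $X$ is unique, and
$$\nabla h_L(X)=\frac\nu{h(\nu)},\qquad\nabla g(x)=\frac{\nu|e^\perp}{h(\nu)} .$$
Computing volumes of cones with apex $o$ in two ways gives $h(\nu)\,d\Ha(X)=g(x)^{-n}dx$. As $\langle X,e\rangle=1/g(x)$, we obtain
$$\int\chi\,d\mu_1=\int_{\bd K}\chi\Big(\frac{\nu|e^\perp}{h(\nu)}\Big)\langle X,e\rangle_+\,h(\nu)\,d\Ha(X).$$
The measure $S_K$ is absolutely continuous, so it does not charge the null set where $h$ fails to be differentiable. Therefore $X=\nabla h(\nu)$ for almost every $X\in\bd K$. Passing to the sphere and using (\ref{eq-main}), we get
$$\int\chi\,d\mu_1=\int_{\Sn}\chi\Big(\frac{v|e^\perp}{h(v)}\Big)\langle\nabla h(v),e\rangle_+\,\Psi\Big(\frac v{h(v)}\Big)h(v)^{-n}\,d\Ha(v).$$

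Now $v\mapsto Y=v/h(v)$ parametrizes $\bd L$. For almost every $v$, the outer unit normal of $L$ at $Y$ is $N=\nabla h(v)/|\nabla h(v)|$, and $\langle Y,N\rangle=1/|\nabla h(v)|$. Comparing cone volumes again, $h(v)^{-n}d\Ha(v)=\langle Y,N\rangle\,d\Ha(Y)$. Hence
$$\int\chi\,d\mu_1=\int_{\bd L}\chi(Y|e^\perp)\,\Psi(Y)\,\langle N,e\rangle_+\,d\Ha(Y)=\int_\Omega\chi(y)\,\Psi(y+w_1(y)e)\,dy.\qedhere$$
\end{proof}

\begin{proposition}\label{prop-sign}
If $\Psi\in\mathcal M(e)$, then $\phi\ge0$ on $\Omega$ or $\phi\le0$ on $\Omega$.
\end{proposition}
\begin{proof}
Suppose that $\phi$ takes both signs. We claim that $a(1)>0$. Otherwise, for almost every $x$, the point $y=\nabla g_1(x)$ satisfies $w_1(y)\le w_0(y)$, and so
$$g_1(x)=\langle x,y\rangle+w_1(y)\le\langle x,y\rangle+w_0(y)\le g_0(x).$$
By continuity, $g_1\le g_0$ everywhere. Then (\ref{eq-inverse}) gives $\phi\le0$, contrary to our assumption. In the same way, $b(0)>0$.

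Let $y\in\inter\Omega$ with $\phi(y)>0$. Since $w_0(y)+w_1(y)>0$, we have $w_1(y)>|w_0(y)|$. By the definition of $\mathcal M(e)$, for almost every such $y$,
$$\Psi(y+w_1(y)e)\le\Psi(y+w_0(y)e),$$
and the inequality is strict if the left side is positive and finite. By Lemma \ref{lemma-density}, the left side is finite almost everywhere. Since $a(1)>0$, it is positive on a subset of $\{\phi>0\}$ of positive measure. We multiply by $\phi_+$ and integrate, and then argue symmetrically on $\{\phi<0\}$. This gives
$$0<a(1)<a(0),\qquad0<b(0)<b(1).$$
Therefore
$$\frac1{a(1)}-\frac1{b(1)}>\frac1{a(0)}-\frac1{b(0)} .$$
Lemma \ref{lemma-density} also shows that $\mu_0(\bd\Omega)=\mu_1(\bd\Omega)=0$, so this contradicts Proposition \ref{prop-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Replacing $K$ by $\sigma K$ if necessary, we may assume by Proposition \ref{prop-sign} that $\phi\ge0$. Let $y-se\in L$, with $y\in e^\perp$ and $s\ge0$. By (\ref{eq-L}),
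$$-w_0(y)\le-s\le s\le w_0(y)\le w_1(y),$$
so $y+se\in L$. The radial function of $L$ is $1/h_K$. We conclude that $h_K(v)\le h_K(\sigma v)$ whenever $\langle v,e\rangle\ge0$, which is the first assertion.

Now let $\Psi=f$ be homogeneous of degree $-(n+p)$ with $p\ne1$, so that $K$ solves (\ref{eq-Lp}). Since the barycentre of $S_K$ is $o$,
$$0=\int_{\Sn}\langle v,e\rangle\,dS_K(v)=\int_{\{\langle v,e\rangle>0\}}\langle v,e\rangle f(v)\big(h_K(v)^{p-1}-h_K(\sigma v)^{p-1}\big)\,d\Ha(v).$$
The last integrand does not change sign. Hence $h_K=h_K\circ\sigma$ almost everywhere on $\{f>0\}$. By (\ref{eq-Lp}), $S_{\sigma K}=S_K$, so $\sigma K=K+z$ for some $z\in\Rn$. Then $\langle z,v\rangle=0$ for almost every $v$ in the set $\{f>0\}$. This set has positive measure in $\Sn$, and therefore $z=o$.
\end{proof}

\section{Unconditional solutions and proof of Theorem \ref{thm-unique}}
We now compare two unconditional solutions. The use of coordinatewise geometric means for this purpose is well known; see \cite{BollobasLeader,CFM,Sar15}. For $p<0$ we apply it to the bodies and to their polars at the same time.

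\begin{proposition}\label{prop-uncond}
Let $p<1$ and let $f$ be unconditional. If $p<0$, assume that $f$ is multiplicatively log-concave. If $K_0$ and $K_1$ are unconditional solutions of (\ref{eq-Lp}), then $K_1=DK_0$ for a positive diagonal matrix $D$ that satisfies (\ref{eq-D}).
\end{proposition}
\begin{proof}
For unconditional convex bodies $A,B$ and $0\le t\le1$, let
$$A^{1-t}B^t=\{x\in\Rn:\ |x_i|=|y_i|^{1-t}|z_i|^t\textnormal{ for all }i,\textnormal{ for some }y\in A,\ z\in B\}.$$
In the coordinates $s_i=\log x_i$ on the positive orthant, $A$ and $B$ become convex sets, $A^{1-t}B^t$ becomes their Minkowski combination, and Lebesgue measure has the density $\exp(s_1+\dots+s_n)$. By Theorem \ref{thm-PL}, the function
$$\omega(t)=\log V(K_0^{1-t}K_1^t)$$
is concave on $[0,1]$. We will show that it is affine.

Let $K_t$ be the convex hull of $K_0^{1-t}K_1^t$. H\"older's inequality gives
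\begin{equation}\label{eq-Holder}
h_{K_t}\le h_{K_0}^{1-t}h_{K_1}^t,\qquad(K_0^\circ)^{1-t}(K_1^\circ)^t\subseteq K_t^\circ .
\end{equation}
If $C^{-1}K_0\subseteq K_1\subseteq CK_0$, then $C^{-t}K_0\subseteq K_t\subseteq C^tK_0$. Hence $h_{K_t}=(1+\epsilon_t)h_{K_0}$, where $\epsilon_t=O(t)$ uniformly on $\Sn$.

By (\ref{eq-Lp}), the integral of $f$ over $\Sn$ is positive and finite. For a convex body $M$ with $o\in\inter M$, set
$$E(M)=\frac1p\log\int_{\Sn}h_M^pf\,d\Ha\quad(p\ne0),\qquad E(M)=\frac{\int_{\Sn}f\log h_M\,d\Ha}{\int_{\Sn}f\,d\Ha}\quad(p=0).$$
We claim that
\begin{equation}\label{eq-E}
E(K_t)\le(1-t)E(K_0)+tE(K_1).
\end{equation}
For $p\ge0$, this follows from the first part of (\ref{eq-Holder}), together with H\"older's inequality if $p>0$. For $p<0$, polar coordinates give
$$\int_{\Sn}h_M^pf\,d\Ha=|p|\int_{M^\circ}f(y)\,dy .$$
By the second part of (\ref{eq-Holder}), and by Theorem \ref{thm-PL} in logarithmic coordinates,
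$$\int_{K_t^\circ}f\ge\Big(\int_{K_0^\circ}f\Big)^{1-t}\Big(\int_{K_1^\circ}f\Big)^t .$$
Taking logarithms and dividing by $p<0$, we obtain (\ref{eq-E}).

Consider the probability measure $d\lambda=h_{K_0}dS_{K_0}/(nV(K_0))$. Since $K_0$ is a solution, $\lambda$ is proportional to $h_{K_0}^pf\,d\Ha$. Therefore
$$E(K_t)-E(K_0)=\int\epsilon_t\,d\lambda+O(t^2).$$
On the other hand, (\ref{eq-Mink}) gives
$$\frac{\omega(t)-\omega(0)}n\le\frac1n\log\frac{V(K_t)}{V(K_0)}\le\log\int(1+\epsilon_t)\,d\lambda\le\int\epsilon_t\,d\lambda .$$
Together with (\ref{eq-E}), this yields $\omega'(0^+)\le n(E(K_1)-E(K_0))$. Interchanging $K_0$ and $K_1$, we get $\omega'(1^-)\ge n(E(K_1)-E(K_0))$. So the concave function $\omega$ is affine.

By the equality case of Theorem \ref{thm-PL}, $K_1$ is a translate of $K_0$ in logarithmic coordinates. That is, $K_1=DK_0$ for some positive diagonal $D$. Finally, (\ref{eq-linear}) shows that, almost everywhere,
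$$f=h_{DK_0}^{1-p}f_{DK_0}=(\det D)^2\big(h_{K_0}^{1-p}f_{K_0}\big)\circ D=(\det D)^2f\circ D.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
By Theorem \ref{thm-main}, every solution is unconditional. By Proposition \ref{prop-uncond}, any two solutions differ by a positive diagonal matrix $D$ satisfying (\ref{eq-D}). Conversely, (\ref{eq-linear}) shows that every such $D$ maps solutions to solutions. This proves (b).

For (a), suppose that a solution exists, so that $0<\int_{\Sn}f\,d\Ha<\infty$. Let $D=\operatorname{diag}(d_1,\dots,d_n)$ satisfy (\ref{eq-D}). We must show that $D=I$. If $\xi\ge0$ is homogeneous of degree $p$, then (\ref{eq-D}) and (\ref{eq-change}) give
\begin{equation}\label{eq-xi}
\int_{\Sn}\xi(Dv)f(v)\,d\Ha(v)=\det D\int_{\Sn}\xi f\,d\Ha .
\end{equation}
If $p>0$, take $\xi(v)=|v_i|^p$. This gives $d_i^p=\det D$ for all $i$. Hence $D=dI$ with $d^p=d^n$, and so $d=1$.

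If $p=0$, the choice $\xi=1$ gives $\det D=1$. For $i\ne j$ and $r>0$, let $\Theta(r)$ be the integral of $f$ over $\{v\in\Sn:|v_i|\le r|v_j|\}$. By (\ref{eq-xi}), $\Theta(rd_j/d_i)=\Theta(r)$ for all $r>0$. The function $\Theta$ is monotone, with $\Theta(0^+)=0<\Theta(\infty)$. This forces $d_i=d_j$, and again $D=I$.
\end{proof}

\section{Proofs of Theorems \ref{thm-norms} and \ref{thm-cap}}
We will use two simple facts. First, an unconditional norm satisfies
$$\big\|(|y_i|^{1-t}|z_i|^t)_{i=1}^n\big\|\le\|y\|^{1-t}\|z\|^t,\qquad0\le t\le1 .$$
So its non-positive powers are multiplicatively log-concave. Second, if $f$ is not almost everywhere zero and $D=dI$ satisfies (\ref{eq-D}), then $d^{n-p}=1$. Since $p<1$, this means that $D=I$.

\begin{proof}[Proof of Theorem \ref{thm-norms}]
(a) For $y\in e_i^\perp$, the function $s\mapsto\|y+se_i\|$ is even and convex. It is not constant on any interval, because the unit sphere of the norm contains no segment. Hence it is strictly increasing for $s\ge0$. Since $n+p>0$, the function $f=\|\cdot\|^{-(n+p)}$ lies in every $\mathcal M(e_i)$ and is multiplicatively log-concave.

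If $D$ satisfies (\ref{eq-D}), then $\|Dy\|=d\|y\|$ for some $d>0$ and all $y$. Taking $y=e_i$, we get $D=dI$, and so $D=I$. Theorem \ref{thm-unique} completes the proof.

(b) Let $r=q/(q-1)\in(1,2]$, so that $h_{B_q^n}=\|\cdot\|_r$. Away from the coordinate hyperplanes, which meet $\bd B_q^n$ in a null set, the boundary of $B_q^n$ is smooth and positively curved. So $S_{B_q^n}$ is absolutely continuous. Writing $h=\|\cdot\|_r$, we have
$$(r-1)\operatorname{diag}\big(|y_i|^{r-2}\big)=\nabla^2\big(h^r/r\big)=h^{r-1}\nabla^2h+(r-1)h^{r-2}\,\nabla h\otimes\nabla h .$$
We take determinants and use $\nabla^2h(y)\,y=0$ and $\langle\nabla h(y),y\rangle=h(y)$. This gives
$$f_{B_q^n}(y)=(r-1)^{n-1}\|y\|_r^{-n(r-1)-1}\prod_{i=1}^n|y_i|^{r-2}.$$
Since $r-1=1/(q-1)$, the assumption on $K$ says that $K$ solves (\ref{eq-Lp}) with
$$f(y)=(r-1)^{n-1}\,\|y\|_r^{-\left(p+\frac n{q-1}\right)}\prod_{i=1}^n|y_i|^{r-2}.$$
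In both cases of the statement, the exponent of $\|y\|_r$ and the exponent $r-2$ are non-positive, and at least one of them is negative. Thus $f$ lies in every $\mathcal M(e_i)$ and is multiplicatively log-concave. By Theorem \ref{thm-unique}, it remains to solve (\ref{eq-D}).

If $p>-n/(q-1)$, then (\ref{eq-D}) implies that $\|Dy\|_r/\|y\|_r$ is constant, and $D=I$ as in (a). If $p=-n/(q-1)$, then (\ref{eq-D}) reads $(\det D)^r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cap}]
Put $c=\cos\theta$ and $p=1-1/\alpha$. The assumption on the angle becomes
\begin{equation}\label{eq-angle}
\frac{1-p}{1-c}\le n+1 .
\end{equation}
Let $\Sigma$ satisfy (\ref{eq-cap}). All normals of $\Sigma$ point upwards, so $\Sigma$ is the graph of a concave function $u$ on a convex body $P\subseteq e_n^\perp$, with $u=0$ on the boundary of $P$. Hence
$$K=\{x+se_n:\ x\in P,\ |s|\le u(x)\}$$
is a convex body, symmetric about $e_n^\perp$.

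Let $\xi\in e_n^\perp$ be a unit vector. The vector $v=\sin\theta\,\xi+c\,e_n$ is the normal of $\Sigma$ at a point $x$ of its boundary, and $\xi$ is the normal of $P$ at $x$. By (\ref{eq-cap}), $\sin\theta\,h_P(\xi)=\langle x,v\rangle>0$. This shows that $o\in\inter K$.

The edge of $K$ has $\Ha$-measure zero. So $S_K$ has density $1/\mathcal K$ on the two caps $\{|v_n|\ge c\}$ and vanishes elsewhere. By (\ref{eq-cap}), $K$ solves (\ref{eq-Lp}) with
$$f(y)=\big(|y|-c|y_n|\big)^{1-p}\,|y|^{-n-1}\,1_{\{|y_n|\ge c|y|\}} .$$

Write $y=(y',y_n)$ with $y_n\ne0$, and set $\varrho=\log(|y'|/|y_n|)$ and $R=|y|/|y_n|=\sqrt{1+\exp(2\varrho)}$. Then
$$\log f(y)=-(n+p)\log|y_n|+\Lambda(\varrho),$$
where $\Lambda(\varrho)=(1-p)\log(R-c)-(n+1)\log R$ for $R\le1/c$, and $\Lambda(\varrho)=-\infty$ for $R>1/c$. Since $dR/d\varrho=(R^2-1)/R$, we have, for $1<R<1/c$,
$$\Lambda'(\varrho)=-\Big(1-\frac1{R^2}\Big)\Big(n+1-(1-p)\frac R{R-c}\Big).$$
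By (\ref{eq-angle}), both factors are positive for $R>1$, and both increase with $R$. Thus $\Lambda$ is concave, and it is strictly decreasing where it is finite.

The monotonicity of $\Lambda$ shows that $f\in\mathcal M(e_i)$ for $i=1,\dots,n-1$. By Theorem \ref{thm-main}, $K$ is symmetric about $e_1^\perp,\dots,e_{n-1}^\perp$, and hence unconditional. Moreover, $\varrho$ is a convex function of $(\log|y_1|,\dots,\log|y_n|)$. As $\Lambda$ is concave and non-increasing, $f$ is multiplicatively log-concave.

The cap $C_\theta$ satisfies (\ref{eq-cap}), so the body $K_0$ obtained from it in the same way is also an unconditional solution. Proposition \ref{prop-uncond} gives $K=DK_0$, where $D$ satisfies (\ref{eq-D}). In particular, $D$ preserves the support of $f$, which is the cone $\{|y'|\le\tan\theta\,|y_n|\}$. A positive diagonal matrix with this property is a multiple of the identity. Therefore $D=I$ and $\Sigma=C_\theta$.
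\end{proof}

\end{document}
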